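\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Synchronization of identical pulse coupled oscillators with Byzantine faults}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $n$ identical, all-to-all pulse coupled oscillators with delays and drifting clocks can synchronize from every initial state while any $f<n/3$ of them behave maliciously. The rule is deterministic, converges in time $O(f)$, and uses a bounded number of featureless pulses per unit time. This lowers the cost of deterministic self-stabilizing Byzantine pulse synchronization from $\Theta(\log f)$ bits per unit time to a constant, with the same resilience and order of convergence time, and without identifiers or a consensus subroutine.
\end{abstract}

\maketitle

Fireflies and cardiac pacemaker cells keep a common rhythm by exchanging signals that say nothing except ``now'' \cite{MS}. Models of such pulse coupled oscillators (PCOs) have become a design principle for the clocks of sensor networks \cite{Hong}, and several rules are known to converge from arbitrary initial phases \cite{Kling,Lyu}. However, convergence proofs for PCOs usually assume that every oscillator obeys the rule, or else restrict what an attacker may do \cite{Wang}. A Byzantine oscillator is under no restriction, and may send different signals to different neighbors at the worst possible moments. Reaching synchrony from every state in the presence of such oscillators, with uncertain delays and drifting clocks, is the self-stabilizing Byzantine pulse synchronization problem \cite{DW,DDP}. Here we solve it deterministically with identical oscillators, in linear time and at a constant signalling rate.

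The problem has been studied since the 1990s, for $f<n/3$ faults among $n$ fully connected nodes. Among deterministic solutions, the biologically inspired rule of Daliot, Dolev and Parnas \cite{DDP} takes time polynomial in $f$ and sends numerical counters. Dolev and Hoch \cite{DH} obtain time $O(f)$ while broadcasting $\Theta(f\log f)$ bits per unit time. The best previous result is due to Lenzen and Rybicki \cite{LR}, who obtain time $O(f)$ with $\Theta(\log f)$ bits. Their construction splits the nodes recursively by identifier, runs a consensus protocol at every level and assumes a small drift, and they ask for a simple and efficient alternative. A constant number of bits was known to suffice when nodes toss coins that the adversary cannot predict \cite{DW,FATAL}, and randomization also permits sublinear time \cite{LR}. For deterministic rules Rybicki has recently proved a linear lower bound on the time \cite{Ryb}. To our knowledge it has remained open whether a deterministic rule can attain linear time with constant communication.

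Our starting point is the observation of Nishimura and Friedman \cite{NF} that a response which erases the phase lets the timing of one oscillator be copied through a network in finite time. Their proof bounds the worst signals an oscillator can receive and makes no use of linear stability, which suits it to an adversary. They treat fault free networks with initial phases within part of a cycle. We keep their ``strong firing'' response but trigger it by counts of pulses. We also borrow the relay step of Srikanth and Toueg \cite{ST}, graded evidence and a leader whom confident nodes ignore \cite{FM,BGP}, timeouts that limit each initiator \cite{DD,FATAL}, and the counting of each link once in anonymous agreement \cite{OB}. The new step is to let any oscillator lead after listening for silence, much as in carrier sensing \cite{KT}. Its call conveys only a time, so a simultaneous forged call does no harm. After a transient, the first call by a correct oscillator succeeds, and there is no need to take turns.

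We use the bounded delay model of \cite{LR}, without the identifiers. Each of the $n$ oscillators has an incoming link from every oscillator, itself included, and can tell its links apart. Time is scaled so that a pulse sent at $t$ arrives during $(t,t+1]$. Each oscillator has a local clock whose rate varies arbitrarily in $[1,\vartheta]$, for a known $\vartheta\ge1$. Thus $x$ units of local time last between $x/\vartheta$ and $x$ units of real time. At most $f<n/3$ oscillators are faulty and may send any locally finite pattern of pulses on each link. The others are correct and send every pulse on all their links. Their state consists of bits and bounded timers, all arbitrary at time $0$, when arbitrary pulses may also be in transit. For now there are six kinds of pulse, $A,B,C,X,Y,Z$. We reduce these to one at the end.

Fix any nominal period $P\ge72\vartheta^4$ and set
\begin{gather*}
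h=6\vartheta^2,\qquad R=6\vartheta h,\qquad L=2\vartheta P,\\
Q=2\vartheta L,\qquad T=3\vartheta(2f+1)Q .
\end{gather*}
Note that $P\ge2\vartheta R\ge12h$. We call the system \emph{synchronized from} $b_1$ if there are times $b_1<b_2<\cdots$ with
$$P/\vartheta\le b_{k+1}-b_k\le P+3h$$
such that each correct oscillator fires exactly once in every $[b_k,b_k+2]$, and at no other time after $b_1$.

Oscillators weigh their input on two scales. A kind of pulse $M$ is \emph{loud} at an oscillator if it has arrived on at least $n-f$ links within the last $3\vartheta$ units of local time. It is \emph{audible} if it has arrived on at least $f+1$ links within the last $5\vartheta^2$ units. Windows include their endpoints, and loud implies audible. For $s>h$ we have three facts.
\begin{enumerate}
\item[(a)] If every correct oscillator sends $M$ during $[s-3,s-1]$, then $M$ is loud at all of them at time $s$.
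\item[(b)] If $M$ is loud at a correct oscillator at time $s$, then more than half of the correct oscillators sent $M$ during $[s-h,s)$, and $M$ is audible at all of them at time $s+1$.
\item[(c)] If $M$ is audible at a correct oscillator at time $s$, then some correct oscillator sent $M$ during $[s-h,s)$.
\end{enumerate}
The condition $s>h$ ensures that the initial contents of links and windows have expired. Facts (a) and (c) are then immediate. For (b), let $g\ge n-f>2f$ be the number of correct oscillators. Any $n-f$ links include at least $g-f$ correct ones, and $g-f$ exceeds both $g/2$ and $f$. These pulses were sent during $[s-3\vartheta-1,s)$. At time $s+1$ they have arrived everywhere and have local age at most $\vartheta(3\vartheta+2)\le5\vartheta^2$.

To \emph{relay} $M$ will mean to send it, unless $M$ was sent less than one unit of local time earlier. An oscillator that relays $M$ at time $s\ge1$ therefore sends it during $[s-1,s]$.

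It is instructive to look first at a pacemaker that preserves synchrony but cannot always create it. Each oscillator has a phase $\phi\in[0,Q]$, which advances with its local clock and stops at $Q$, and a flag for each link. A \emph{reset} sets $\phi$ to $0$ and clears the flags. If $\phi\ge R$ just before the reset, the oscillator \emph{fires}, sending both $A$ and $B$. This is the strong firing response. Two firings of one oscillator are at least $R/\vartheta=6h$ apart. The pacemaker has two rules.
\begin{enumerate}
\item While $\phi\ge R$, an arriving $A$ flags its link. The oscillator sends $A$ at the first moment since its last reset at which either $\phi\ge P$, or $\phi\ge R$ and $f+1$ links are flagged. It resets when $\phi\ge R$ and $n-f$ links are flagged.
\item While $B$ is loud the oscillator relays $C$. While $C$ is audible it resets, so that $\phi$ is held at $0$. It is \emph{locked} if $C$ has been loud within the last $L$ units of local time.
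\end{enumerate}
We also allow events called \emph{restarts}, at times that are arbitrary for the moment. A restart resets an oscillator unless it is locked. At each instant arrivals are recorded first, and the rules are then applied in their numbered order.

Since $C$ is prompted only by $B$, the pacemaker has two further properties.
\begin{enumerate}
\item[(d)] If no correct oscillator fires during $(s,x)$, where $s\ge0$, then $C$ is not audible at any correct oscillator during $(s+2h,x]$.
\item[(e)] Two times after $2h$ at which $C$ is audible at correct oscillators differ by at most $2h$ or by more than $4h$.
\end{enumerate}
Property (d) follows from (c) and then (b). For (e), suppose correct oscillators send $C$ at times $s,s'>h$. By (b) a majority of the correct oscillators fired during $[s-h,s)$, and a majority during $[s'-h,s')$. Some oscillator belongs to both. If the two firings are the same then $|s-s'|\le h$, and otherwise $|s-s'|\ge5h$. Now (c) gives (e).

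The use of resetting is that nearly simultaneous resets make the earlier state irrelevant:

\emph{(I) Suppose every correct oscillator resets at some time in $[s_0,s]$, where $0\le s_0\le s\le s_0+3h$. Let $b\le\infty$ be the first time after $s$ at which a correct oscillator fires, and let $e=\min(b,s+P+2h+1)$. If no correct oscillator is reset by a restart during $(s,e]$, then $b=e$ and the system is synchronized from $b$.}

To prove this, note that after its reset each correct phase stays below $R$ until at least $s_0+6h\ge s+3h$. Hence $b\ge s+3h$, and no $A$ sent by time $s$ leaves a flag. By (d) and the hypothesis, any reset during $(s+2h,e]$ is caused by $n-f$ flags and is a firing. So the last reset of each correct oscillator before $e$ lies in $[s_0,s+2h]$.

Let $p\le e$ be the first time after $s$ at which a correct oscillator sends $A$. Such a time exists, because unless one fires earlier, every correct phase reaches $P$ by time $s+2h+P$. Up to time $p$ only faulty links can be flagged, so this $A$ is sent because a phase has reached $P$. Therefore
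$$p\ \ge\ s_0+P/\vartheta\ \ge\ s-3h+2R\ \ge\ s+2h+R .$$
From $p$ onward every correct phase is thus at least $R$ until its next reset, which is a firing whatever its cause. In particular, each correct $A$ sent from $p$ onward is flagged by every correct oscillator that has not yet fired. If none fired by time $s+P+2h+1$, all would have sent $A$ by $s+P+2h$ and would hold $n-f$ flags one unit later, a contradiction. Hence $b=e$.

The firing at $b$ is caused by $n-f$ flags, so at least $f+1$ correct oscillators sent $A$ during $[p,b)$. By time $b+1$ every correct oscillator has either fired or collected $f+1$ flags, and in both cases has sent $A$. By time $b+2$ every one has therefore fired, and none fires twice during $[b,b+4]$. By (a), $B$ is loud everywhere at $b+3$. All correct oscillators then send $C$ during $[b+2,b+3]$, so $C$ is loud everywhere at $b+4$.

At time $b+4$ all correct oscillators consequently reset, and they stay locked for at least $L/\vartheta=2P>P+2h+1$. The hypothesis of (I) now holds with $s_0=s=b+4$, whatever restarts occur. The argument repeats forever, and successive values of $b$ differ by between $P/\vartheta+4$ and $P+2h+5\le P+3h$. This proves (I).

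Left alone, the pacemaker can stall. For example, every oscillator may start with no flags, believing that it has already sent $A$. We therefore let the oscillators generate their own restarts. Faulty oscillators will generate them too, and a restart that reaches only part of the network, or finds only part of it locked, may leave it divided. Three more rules deal with this.
\begin{enumerate}
\item[3.] An $X$ arriving on a link is \emph{accepted} if at least $T$ units of local time have passed since an $X$ was last accepted on that link. On accepting, the oscillator relays $Y$. While $Y$ is loud it relays $Z$.
\item[4.] A restart occurs when $Z$ is loud and at least $L$ units of local time have passed since the oscillator's last restart.
\item[5.] The oscillator \emph{calls}, by sending $X$, when three conditions hold: $\phi\in\{\vartheta,Q\}$; $Z$ has not been audible within the last $Q$ units of local time; and at least $2\vartheta T$ units of local time have passed since its last call.
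\end{enumerate}

We can now state the main result. \emph{For all $n>3f$, $\vartheta\ge1$ and $P\ge72\vartheta^4$, every initial state, and every choice of delays, clock rates and faulty behavior, the system defined by rules 1--5 is synchronized from some time no later than}
$$t^*=6\vartheta T=72\vartheta^4(2f+1)P .$$
For fixed $\vartheta$ and $P$ this is $O(f+1)$, independently of $n$. All oscillators follow the same rules and send $O(1)$ pulses per unit time. The proof shows that any call by a correct oscillator after time $2T$ synchronizes the system, and then that such a call cannot be postponed for long.

First, suppose a correct oscillator $u$ calls at time $t\ge2T$. Its previous call, if any, was at least $2T$ earlier, and spurious pulses arrived by time $1$. Hence every correct oscillator accepts the call. They all send $Y$ during $[t-1,t+1]$, so $Y$ is loud everywhere at $t+2$. They all send $Z$ during $[t+1,t+2]$, so $Z$ is loud everywhere at $t+3$.

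By rule 5, $Z$ was not audible at $u$ during $[t-2L,t]$. By (b) it was not loud at any correct oscillator during $[t-2L-1,t-1]$, so none restarted then. The waiting time in rule 4 has thus expired at all of them, and each restarts during $(t-1,t+3]$. It cannot restart again for at least $L/\vartheta=2P$. In short, every correct oscillator restarts once in $(t-1,t+3]$, and none restarts in
\begin{equation}\label{free}
[t-2L,\,t-1]\ \cup\ (t+3,\,t+2P-1].
\end{equation}

If no correct oscillator is locked at this restart, they all reset during $[t-1,t+3]$. Then (I) applies with $s_0=t-1$ and $s=t+4$, by (\ref{free}) and because $P+2h+5\le2P-1$.

Otherwise some correct oscillator is locked at its restart, so $C$ was loud there at some time $q\in(t-L-1,t+3]$. By (b), every correct oscillator resets at time $r=q+1\in(t-L,t+4]$. If $r\ge t+4-3h$, then (I) applies with $s_0=r$ and $s=t+4$.

It remains to treat $r<t+4-3h$, and this is where the phase of the call matters. We claim that some correct oscillator fires during $(r,t-1]$. If not, then by (d) and (\ref{free}) the caller $u$ does not reset during $(r+2h,t-1]$. Since $u$ reset at $r>t-L$, its phase at time $t$ is less than $\vartheta L<Q$. By rule 5 that phase equals $\vartheta$, so the last reset of $u$ lies in $[t-\vartheta,t-1]$. But $t-\vartheta\ge t+4-h>r+2h$, a contradiction. The first firing after $r$ therefore occurs by time $t-1$, and by (\ref{free}) no restart occurs between $r$ and that firing. So (I) applies with $s_0=s=r$. In every case the system is synchronized from some time no later than $t+2P$.

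Next, suppose that no correct oscillator calls during $[2T,(3+2\vartheta)T]$. Let $J$ be the half-open interval of length $T/\vartheta$ that starts at $(2+2\vartheta)T$. Throughout $J$ the last condition of rule 5 holds at every correct oscillator, and every $X$ that arrives comes from a faulty one. Each of the $g$ correct oscillators accepts at most one $X$ per faulty link during $J$, so together they send $Y$ at most $fg$ times.

Divide $J$ into $2f+1$ blocks of length $3Q$. In one of them, say $[x,x+3Q)$, fewer than $g/2$ correct oscillators send $Y$. By (b), $Y$ is not loud at any correct oscillator during $[x+h,x+3Q)$, so none sends $Z$ then. By (c), $Z$ is not audible at any of them during $[x+2h,x+3Q)$, and none restarts. The second condition of rule 5 therefore holds at all of them from $y=x+2h+Q+1$ to the end of the block.

Only the condition on the phase is left. Fix a correct oscillator $u$. If it does not reset during $[y,y+Q]$, its phase is $Q$ at time $y+Q$. Otherwise it resets at some time $r$ in that interval. If $C$ is not audible at $u$ during $(r,r+\vartheta]$, nothing can reset it there, and its phase passes through $\vartheta$. If $C$ is audible at some $r'\in(r,r+\vartheta]$, let $r''$ be the last time in $[r',r'+2h]$ at which it is audible at $u$. By (e) it is not audible during $(r'',r''+\vartheta]$, and the phase passes through $\vartheta$ in that interval. In all cases $u$ calls by time
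$$y+Q+3h=x+2Q+5h+1<x+3Q,$$
contrary to our assumption. Thus some correct oscillator calls during $[2T,(3+2\vartheta)T]$. Since $(3+2\vartheta)T+2P\le6\vartheta T$, the main result follows.

For simple radios or flashing lights it is important that the six kinds of pulse can be replaced by one. Number the kinds $1,\ldots,6$ and let $\gamma_j=2\vartheta(4\vartheta^2)^j$ for $0\le j\le6$. The sender visits the kinds cyclically, moving to the next kind $j$ each time it emits a featureless pulse. If pulses of kind $j$ are waiting, it removes them and emits its next pulse after local time $\gamma_j$. Otherwise it emits after $\gamma_0$. These gaps last at least $2$, so pulses arrive in order. A receiver measures a gap $\gamma_j$ as a local time in $[\gamma_j/(2\vartheta),3\vartheta\gamma_j/2]$. These intervals are disjoint, so it recovers $j$. Every waiting pulse is delivered within $7\gamma_6+1\le8\gamma_6$, and merging pulses of one kind amounts to delivering them together. From time $8\gamma_6$ onward the encoding therefore realizes our model with delay bound $8\gamma_6$. The main result holds for featureless pulses, with all times multiplied by this constant.

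The rule also recovers quickly from isolated errors. Suppose the system is synchronized and a faulty oscillator resumes following the rules from an arbitrary state. At the next $b_k$ it receives $C$ from all the correct oscillators, so $C$ is loud there at time $b_k+4$. The last step in the proof of (I) then applies with this oscillator counted as correct. It fires with the others from $b_{k+1}$ onward, within two cycles and regardless of $f$.

There is little room to improve the main parameters. A third of the nodes being faulty is the classical barrier for clock synchronization without signatures \cite{DHS}. The spread of the firing times is two delays, and a spread of the order of the delay uncertainty is unavoidable \cite{LL}. The convergence time has the linear order of the lower bound in \cite{Ryb}. The drift may be any constant, and by increasing $P$ the ratio of the longest to the shortest period can be brought as close to $\vartheta$ as desired.

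Several limitations remain. The graph is complete, and we have not optimized the constants. Each oscillator carries a few timers per link in addition to its phase; the long timer in rule 3 acts like the depression of a recently used synapse \cite{TM}. The convergence time is proportional to $P$, so the linear bound is for periods of the order of the delay. It also depends on the bound $f$ and not on the number of faults actually present. Early stabilization has recently been studied for the related problem of counting lock-step rounds \cite{LenzenLoss}, and we do not know whether it is possible with featureless pulses.

In summary, identical oscillators that exchange featureless pulses can synchronize deterministically from every state, in linear time, while fewer than a third of them are Byzantine. Strong resetting turns one nearly simultaneous event into permanent synchrony. Slow recovery of the links limits how long faulty oscillators can keep the network busy, and listening before calling ensures that the first correct call supplies such an event.

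\end{document}
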